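\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\cplx}{{\mathbb C}}
\newcommand{\proj}{{\mathbb P}}

\title{Incidences between points and lines on two- and three-dimensional
varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ points lie on a three-dimensional variety of degree $D$ in
$\reals^d$ or $\cplx^d$, none of whose components is a 3-flat or a 3-quadric.
We prove that they have
$$
O\left(m^{2/3}n^{1/3}s^{1/3}+nD+m\right)
$$
incidences with any $n$ lines, at most $s$ of which are coplanar. This contains
the main theorem of Sharir and Solomon, whose bound has the additional term
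$m^{1/2}n^{1/2}D$ and, over $\cplx$, also the term $D^6$. The proof sorts the
lines on a hypersurface by the dimension that the gradient spans along them.
It needs no flecnode polynomials, no polynomial partitioning, and neither
Landsberg's theorems nor Severi's classification. The only incidence bound it
uses is the Szemer\'edi--Trotter theorem in the complex plane. A separate short
argument recovers the companion theorem for two-dimensional varieties.
\end{abstract}

\section{Introduction}

Throughout, $P$ is a set of $m$ points and $L$ is a set of $n$ lines, in
$\reals^d$ or $\cplx^d$, and $I(P,L)$ counts the pairs $(p,\ell)\in P\times L$
with $p\in\ell$. In the plane,
\begin{equation}\label{eq:st}
I(P,L)=O\left(m^{2/3}n^{2/3}+m+n\right).
\end{equation}
This is due to Szemer\'edi and Trotter~\cite{SzT} over $\reals$, and to
T\'oth~\cite{Toth} and Zahl~\cite{Zahl} over $\cplx$; Lewko~\cite{Lewko} has
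recently found an algebraic proof. In three dimensions one can do better if
few of the lines are coplanar.

\begin{theorem}[Guth and Katz~\cite{GK}]\label{th:gk}
If $P$ and $L$ lie in $\reals^3$ and at most $s$ lines of $L$ lie in any one
plane, then
$I(P,L)=O\left(m^{1/2}n^{3/4}+m^{2/3}n^{1/3}s^{1/3}+m+n\right)$.
\end{theorem}

Sharir and Solomon obtained an analog in $\reals^4$~\cite{SS4d}, and then
studied points confined to a variety of degree $D$~\cite{SS}. For a
three-dimensional variety with no 3-flat or 3-quadric component, they
proved~\cite[Theorem 1.5]{SS} that
\begin{equation}\label{eq:ss}
I(P,L)=O\left(m^{1/2}n^{1/2}D+m^{2/3}n^{1/3}s^{1/3}+nD+m\right)
\end{equation}
over $\reals$, and that the same holds over $\cplx$ with an extra term $D^6$.
Their proof starts from a bound for two-dimensional varieties, which rests on
the theory of ruled surfaces and, over $\reals$, on Theorem~\ref{th:gk}. It goes
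on to use a four-dimensional flecnode polynomial, $u$-resultants, two theorems
of Landsberg, Severi's classification of threefolds with many lines, and several
lemmas of~\cite{SS4d}. We know of no later simplification. Walsh~\cite{Walsh},
and Tidor, Yu and Zakharov~\cite{TYZ}, have since developed general methods for
varieties of large degree, which bound incidences in terms of concentration on
subvarieties of all degrees.

\paragraph{Our results.}
We give a short proof of a stronger form of (\ref{eq:ss}). Varieties may be
reducible, and the degree of a variety is the sum of the degrees of its
components. The dimension, degree and components of a real variety are those of
its Zariski closure in $\cplx^d$ (see Section~\ref{sec:dis} for another
convention). All implied constants are absolute.

\begin{theorem}\label{th:three}
Let $P$ be a set of $m$ points and $L$ a set of $n$ lines in $\reals^d$ or
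$\cplx^d$, where $d\ge4$. Suppose that $P$ lies on a three-dimensional variety
$V$ of degree $D$, no component of which is a 3-flat or a 3-quadric, and that at
most $s$ lines of $L$ lie in any one 2-flat. Then
$$
I(P,L)=O\left(m^{2/3}n^{1/3}s^{1/3}+nD+m\right).
$$
\end{theorem}

The proof does not use the two-dimensional bound~\cite[Theorem 1.3]{SS}. To
cover both results of~\cite{SS}, we also give a short proof of that bound.

\begin{theorem}[Sharir and Solomon~\cite{SS}]\label{th:two}
Let $P$ be a set of $m$ points and $L$ a set of $n$ lines, all lying on a
two-dimensional variety $V$ of degree $D$ in $\reals^d$ or $\cplx^d$, where
$d\ge3$. Suppose that $V$ contains no 2-flat, and that at most $s$ lines of $L$
lie in any one 2-flat. Then, in the real case,
$$
I(P,L)=O\left(m^{1/2}n^{1/2}D^{1/2}+m^{2/3}D^{2/3}s^{1/3}+m+n\right).
$$
In the complex case the same bound holds with the extra term $O(D^3)$.
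\end{theorem}

\paragraph{The method.}
Theorem~\ref{th:three} reduces quickly to non-singular points of a hypersurface
$Z(f)\subset\cplx^4$. Along a line in $Z(f)$, the values of $\nabla f$ span a
space of dimension $1$, $2$ or $3$, which we call the \emph{rank} of the line.
After discarding $O(D)$ points on each line, this space can be read off from the
Taylor expansion of $f$ at any remaining point. Then at most six lines of
rank~$3$ pass through each point. Lines of rank~$1$ fall into hyperplanes, where
the same argument applies one dimension lower. Lines of rank~$2$ fall into
planes, except at points where the directions of the lines lie on an irreducible
conic. At such a point no three lines are coplanar, and we finish by comparing
the orders of vanishing of an auxiliary polynomial at the points and along the
lines.

This last step is the main saving. The auxiliary polynomial cuts $Z(f)$ in a
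surface of degree $O(D^2)$, and in~\cite{SS} it is the analysis of such surfaces
that produces the terms $m^{1/2}n^{1/2}D$ and $D^6$. We never have to analyze
the surface.

\paragraph{Sources of the ideas.}
Removing singular points by differentiation goes back to the joints
problem~\cite{KSS,Qui}. It is used in~\cite{SS4d,SS}, as are the grouping of
points by tangent flats and the B\'ezout bound of six lines.
Proposition~\ref{pr:surf} is implicit in~\cite[Section 3]{SS}. The rank is the
invariant that separates the two types of lines on a cubic threefold in Clemens
and Griffiths~\cite{CG}. A Wronskian is also used to discard incidences
in~\cite{PSTX}. Lemma~\ref{le:joints} adapts to hypersurfaces the higher-order
vanishing arguments of Zhang~\cite{Zhang} and of Yu and Zhao~\cite{YZ}.
Lemma~\ref{le:seven} is a form of the classical fact that a nondegenerate
hypersurface with vanishing Fubini cubic form is a quadric (see~\cite{IL}); we
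prove it by following asymptotic directions, as in Monge's treatment of ruled
surfaces (see~\cite{Kollar}). Lemma~\ref{le:ruled} is a variant of classical
facts on ruled surfaces that appear in~\cite{GK,Kollar,SS}. All these statements
are proved below.

\section{Algebraic preliminaries}\label{sec:pre}

We work over $\cplx$. Complexification preserves the dimension of the affine
span of a set of real lines, so it preserves the assumption on $s$. We write
$Z(f)$ for the zero set of $f$, and call $p\in Z(f)$ \emph{non-singular} if
$\nabla f(p)\ne0$. The tangent hyperplane at such a point is $T_p$. We use the
following standard facts (see~\cite{Fulton,Harris,Heintz}).

\begin{itemize}
\item \emph{B\'ezout.} Forms of degrees $e_1,\dots,e_k$ have at most
$e_1\cdots e_k$ isolated common zeros in $\proj^k$. Surfaces of degrees $e,e'$
in 3-space with no common component share at most $ee'$ lines.
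\item \emph{Bertini.} The restriction of an irreducible polynomial on $\cplx^4$
to a generic hyperplane is irreducible and has the same degree.
\item \emph{Projections.} A generic linear map $\cplx^d\to\cplx^r$, with
$r\le d$, preserves the dimension and the degree of an irreducible variety of
dimension less than $r$. An irreducible variety of degree $e$ is the common zero
set of polynomials of degree at most $e$.
\end{itemize}

\paragraph{Removing singular points.}
Singular points and reducibility are handled together, at a cost of $D$
incidences per line.

\begin{lemma}\label{le:smooth}
Let $P\subset Z(h)$, where $h\ne0$ and $\deg h\le D$. There are pairwise
disjoint sets $P_i\subseteq P$, pairwise disjoint sets $L_i\subseteq L$, and
irreducible polynomials $f_i$ of degree at most $D$, such that the points of
$P_i$ are non-singular points of $Z(f_i)$, the lines of $L_i$ lie in $Z(f_i)$,
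and
$$
I(P,L)\le\sum_i I(P_i,L_i)+nD .
$$
\end{lemma}

\begin{proof}
We use induction on $\deg h$. If $h$ is constant then $P$ is empty. Otherwise
write $h=fu$ with $f$ irreducible, choose a nonzero partial derivative
$\partial f$, and put $h'=u\,\partial f$. Let $P'$ and $L'$ consist of the
points and lines that lie in $Z(h')$. The points of $P_1=P\setminus P'$ are
non-singular points of $Z(f)$. Let $L_1$ consist of the lines of
$L\setminus L'$ that lie in $Z(f)$.

A line of $L'$ misses $P_1$, and a line of $L_1$ contains at most $D$ points of
$P'$. Any other line lies in neither $Z(f)$ nor $Z(u)$, so it contains at most
$D$ points of $P$. Hence
$$
I(P,L)\le I(P_1,L_1)+I(P',L')+D\,|L\setminus L'| .
$$
Put $f_1=f$ and apply the induction hypothesis to $P'$, $L'$ and $h'$.
\end{proof}

\paragraph{The rank of a line.}
For the rest of this section, $f$ is an irreducible polynomial of degree at most
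$D$ on $\cplx^d$. Write
$$
f(p+v)=f(p)+F_1(p,v)+F_2(p,v)+\cdots,
$$
where $F_j$ is homogeneous of degree $j$ in $v$. Let $\ell\subset Z(f)$ be a
line with direction $v$ that contains a non-singular point. Then $F_j(p,v)=0$
for all $j$ and all $p\in\ell$. Put
$$
E_\ell=\operatorname{span}\{\nabla f(x): x\in\ell\},\qquad
A_\ell=\ell+\{w: \xi\cdot w=0 \text{ for all }\xi\in E_\ell\},
$$
where the dot product is bilinear. The \emph{rank} of $\ell$ is $k=\dim E_\ell$.
Since $\nabla f\cdot v=0$ on $\ell$, we have $1\le k\le d-1$. The flat $A_\ell$
contains $\ell$ and has dimension $d-k$. If $k=1$, then $A_\ell=T_p$ for every
non-singular $p\in\ell$.

Call an incidence $(p,\ell)$ \emph{regular} if
$\nabla_vF_1(p,v),\dots,\nabla_vF_k(p,v)$ form a basis of $E_\ell$. Here
$\nabla_v$ is the gradient in the variables $v$.

\begin{lemma}\label{le:rank}
(a) A line of rank $k$ has at most $kD$ incidences that are not regular.

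\noindent
(b) A point has at most $(d-1)!$ regular incidences with lines of rank $d-1$.
\end{lemma}

\begin{proof}
(a) Write $\ell=\{a+tv\}$ and $N(t)=\nabla f(a+tv)$. In a basis of $E_\ell$, the
coordinates of $N$ are $k$ linearly independent polynomials of degree less than
$D$. Their Wronskian is therefore a nonzero polynomial of degree at most $kD$.
Away from its roots, $N(t),N'(t),\dots,N^{(k-1)}(t)$ form a basis of $E_\ell$.
At $p=a+tv$ we have
$$
N(t+\tau)=\nabla f(p+\tau v)=\sum_{j\ge1}\tau^{j-1}\nabla_vF_j(p,v),
$$
so $N^{(j-1)}(t)=(j-1)!\,\nabla_vF_j(p,v)$, and the claim follows.

(b) The direction of such a line is a common zero of the forms
$F_1(p,\cdot),\dots,F_{d-1}(p,\cdot)$ at which their gradients are independent.
It is thus an isolated common zero in $\proj^{d-1}$, and B\'ezout's theorem
applies.
\end{proof}

\paragraph{Joints on a hypersurface.}
In the next two lemmas $d=4$.

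\begin{lemma}\label{le:joints}
Let $P$ consist of non-singular points of $Z(f)$, and let the lines of $L$ lie
in $Z(f)$. Suppose that no three lines of $L$ through a point of $P$ are
coplanar. If a polynomial $g$ vanishes on $P$ and is not divisible by $f$, then
$$
I(P,L)\le 2m+(\deg g+2D)\,n .
$$
\end{lemma}

\begin{proof}
We may assume that every line meets $P$. For a non-singular point $p$, let
$\mu(p)$ be the order of vanishing at $p$ of the restriction of $g$ to $Z(f)$.
It is finite because $f$ is irreducible and does not divide $g$, and it is
positive on $P$. Let $\mu(\ell)$ be the minimum of $\mu$ over the non-singular
points of $\ell$. Call an incidence $(p,\ell)$ a \emph{jump} if
$\mu(\ell)\le\frac23\mu(p)$.

\smallskip\noindent
\emph{A line has at most $\deg g+2D$ jumps.}
The vector fields $f_{x_i}\partial_{x_j}-f_{x_j}\partial_{x_i}$ are tangent to
$Z(f)$ and span its tangent space at every non-singular point. Applying one of
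them to a polynomial raises the degree by at most $D$, and lowers each order of
vanishing on $Z(f)$ by at most one. At a given point of positive order, one of
them lowers the order by exactly one. Take a point of $\ell$ where
$\mu=\mu(\ell)$. Applying $\mu(\ell)$ suitable fields to $g$, we get a
polynomial that does not vanish at this point, has degree at most
$\deg g+\mu(\ell)D$, and vanishes on $Z(f)$ to order at least
$\mu(p)-\mu(\ell)$ at each $p\in P\cap\ell$. Counting its roots on $\ell$ gives
$$
\sum_{p\in P\cap\ell}\bigl(\mu(p)-\mu(\ell)\bigr)\le \deg g+\mu(\ell)D .
$$
All terms are nonnegative, and a jump contributes at least
$\max\{1,\mu(\ell)/2\}$. This proves the claim.

\smallskip\noindent
\emph{At most two incidences at a point are not jumps.}
Let $\ell_1,\ell_2,\ell_3\in L$ pass through $p\in P$. They span $T_p$, so we
can choose affine coordinates in which they are the first three axes. Then
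$x_1,x_2,x_3$ are local coordinates on $Z(f)$, and the power series of $g$ in
these coordinates contains a monomial $x_1^{a_1}x_2^{a_2}x_3^{a_3}$ of degree
$\mu(p)$. This series vanishes to order at least $\mu(\ell_1)$ at all points of
the $x_1$-axis near $p$, so $a_2+a_3\ge\mu(\ell_1)$. Adding the two symmetric
inequalities, we get
$$
\mu(\ell_1)+\mu(\ell_2)+\mu(\ell_3)\le2\mu(p).
$$
Hence one of the three incidences is a jump.
\end{proof}

\paragraph{Points on seven lines.}
For a non-singular point $p$, let $Q_p$ be the restriction of the quadratic form
$F_2(p,\cdot)$ to the space $\{v:F_1(p,v)=0\}$ of tangent vectors. Call $p$
\emph{nondegenerate} if the ternary form $Q_p$ is nondegenerate. In this case
its zeros form an irreducible conic $C_p$, which contains the direction of every
line of $Z(f)$ through $p$. In particular, no three of these lines are coplanar.
Otherwise $p$ is \emph{degenerate}, and $Q_p$ is a product of two linear forms.
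The next lemma supplies the polynomial $g$ for Lemma~\ref{le:joints}.

\begin{lemma}\label{le:seven}
If $\deg f\ge3$, there is a polynomial $g$ of degree at most $14D$, not
divisible by $f$, that vanishes at every nondegenerate point lying on at least
seven lines of $Z(f)$.
\end{lemma}

\begin{proof}
The set $U$ of nondegenerate points is open in $Z(f)$. If it is empty, take
$g=1$. Otherwise consider the fifteen cubic forms $v_iv_jF_1$, $v_iF_2$ and
$F_3$ in the variables $v$. Their coefficients form a matrix whose entries are
polynomials in $p$ of degree at most $D$. For $p\in U$, the ten forms
$v_iv_jF_1$ are independent, and modulo these the four forms $v_iF_2$ span the
three-dimensional space of cubic multiples of $Q_p$. So $F_3(p,\cdot)$ vanishes
on $C_p$ if and only if all $14\times14$ minors of the matrix vanish at $p$. By
B\'ezout's theorem this happens when $p$ lies on seven lines of $Z(f)$. Thus any
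minor that is not divisible by $f$ can serve as $g$. Suppose that there is none,
so that $F_3(p,\cdot)$ vanishes on $C_p$ for all $p\in U$. We show that
$\deg f\le2$.

\smallskip\noindent
\emph{Each point of $C_p$ is the direction of a line of $Z(f)$ through $p$.}
Let
$$
M=\{(p,v): p\in U,\ v\ne0,\ F_1(p,v)=F_2(p,v)=0\}\subset\cplx^8 .
$$
Locally $M$ is defined by $f=F_1=F_2=0$. These equations have independent
differentials, since $\nabla f(p)\neq0$ and, by nondegeneracy, $\nabla_vF_1$ and
$\nabla_vF_2$ are independent. The vector field $\sum_i v_i\partial_{p_i}$ sends
$f,F_1,F_2$ to $F_1,2F_2,3F_3$, all of which vanish on $M$. It is therefore
tangent to the manifold $M$, and its trajectory $(p+tv,v)$ from a point of $M$
stays in $M$ for small $t$. Hence $f(p+tv)=0$ identically.

\smallskip\noindent
\emph{A generic hyperplane section is a quadric.}
Choose a hyperplane $H$ and a point $p\in U\cap H$ such that exactly two of the
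directions in $C_p$ are parallel to $H$. The existence of such a point persists
when $H$ is perturbed, so by Bertini's theorem we may assume that $f|_H$ is
irreducible of degree $\deg f$. Near $p$, the surface $S=Z(f)\cap H$ is smooth,
and the two directions in $C_x$ parallel to $H$ form two transversal holomorphic
direction fields on it. By the previous step, the line through $x$ in either
direction lies in $S$. It is an integral curve of its field, because its
direction belongs to $C_y$ at each of its points $y$ near $x$. So in suitable
local coordinates on $S$, all horizontal and all vertical curves are pieces of
lines.

Quadratic polynomials on $H$ have ten coefficients, and vanishing on a line
imposes three linear conditions. Hence some nonzero polynomial $q$ of degree at
most $2$ vanishes on three of the horizontal lines. It has three zeros on every
vertical line, so it vanishes on an open subset of $S$. Thus $f|_H$ divides $q$,
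and $\deg f\le2$.
\end{proof}

\section{Proof of Theorem~\ref{th:three}}\label{sec:three}

Fix $s$ and $D$, and put $B(m,n)=m^{2/3}n^{1/3}s^{1/3}+nD+m$. By H\"older's
inequality,
\begin{equation}\label{eq:sum}
\sum_i B(m_i,n_i)\le 2B(m,n)\qquad\text{whenever}\quad
\sum_i m_i\le2m,\quad \sum_i n_i\le n .
\end{equation}
So it suffices to prove the bound $O(B)$ within groups, as long as each line
belongs to at most one group and each point to at most two. A group that lies in
a plane has at most $s$ lines, and satisfies the bound by (\ref{eq:st}).

\paragraph{Points on a surface in three dimensions.}
We first run the argument one dimension lower. Planar components are allowed
here.

\begin{proposition}\label{pr:surf}
Let $P$ and $L$ lie in $\cplx^3$, with at most $s$ lines of $L$ in any one
plane. If a nonzero polynomial of degree at most $D$ vanishes on $P$, then
$I(P,L)=O(B(m,n))$.
\end{proposition}

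\begin{proof}
By Lemma~\ref{le:smooth} and (\ref{eq:sum}), we may assume that $P$ consists of
non-singular points of an irreducible surface of degree at most $D$, and that
every line lies in this surface and meets $P$. By Lemma~\ref{le:rank}, the lines
of rank $2$ have at most $2nD+2m$ incidences. If $\ell$ has rank $1$ and
$p\in P\cap\ell$, then $A_\ell=T_p$. Assign each point $p$ to the plane $T_p$
and each line $\ell$ of rank $1$ to the plane $A_\ell$, and apply (\ref{eq:st})
and (\ref{eq:sum}).
\end{proof}

\paragraph{The setup in four dimensions.}
Let $d=4$. We use only the following consequence of the assumption on $V$.
\begin{itemize}
\item[$(*)$] For every irreducible polynomial $q$ of degree $1$ or $2$, some
polynomial of degree at most $D$ vanishes on $P$ and is not divisible by $q$.
\end{itemize}
Indeed, no component $W$ of $V$ contains $Z(q)$, so some polynomial of degree at
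most $\deg W$ vanishes on $W$ and not on $Z(q)$. Take the product of these
polynomials.

Property $(*)$ passes to subsets of $P$. By Lemma~\ref{le:smooth} and
(\ref{eq:sum}), we may therefore assume in addition that $P$ consists of
non-singular points of $Z(f)$, where $f$ is irreducible of degree at most $D$,
and that every line lies in $Z(f)$ and meets $P$. Note that $Z(f)$ need not be a
component of $V$, and may be a hyperplane or a quadric.

By Lemma~\ref{le:rank}, at most $3nD$ incidences are not regular, and at most
$6m$ regular incidences involve lines of rank $3$. Every other incidence is
covered by one of three cases.

\paragraph{First case: Lines of rank 1.}
Assign each point $p$ to the hyperplane $T_p$ and each line $\ell$ of rank $1$
to the hyperplane $A_\ell$. Incident points and lines go to the same hyperplane.
By $(*)$, the points assigned to a hyperplane lie in the zero set of a nonzero
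polynomial on that hyperplane, of degree at most $D$.
Proposition~\ref{pr:surf} and (\ref{eq:sum}) give $O(B(m,n))$ incidences.

\paragraph{Second case: Regular incidences of degenerate points with lines of
rank 2.}
Let $(p,\ell)$ be such an incidence, and let $v$ be the direction of $\ell$. By
regularity, the plane $A_\ell-p$ is the kernel of the differential of $Q_p$ at
$v$. In particular, $Q_p\ne0$. Write $Q_p=\lambda\lambda'$ with
$\lambda,\lambda'$ linear. Since $Q_p(v)=0$, we may assume that $\lambda(v)=0$.
The differential is then $\lambda'(v)\lambda$, so $A_\ell=p+\ker\lambda$.

Assign each line $\ell$ of rank $2$ to the plane $A_\ell$, and each degenerate
point $p$ with $Q_p\ne0$ to the planes $p+\ker\lambda$ and $p+\ker\lambda'$.
Then (\ref{eq:st}) and (\ref{eq:sum}) give $O(B(m,n))$ incidences.

\paragraph{Third case: Nondegenerate points.}
Those that lie on at most six lines of $L$ have at most $6m$ incidences. The
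others are zeros of a polynomial $g$ of degree at most $14D$ that is not
divisible by $f$. This follows from Lemma~\ref{le:seven} if $\deg f\ge3$, and
from $(*)$ if $\deg f\le2$. No three lines of $L$ through a nondegenerate point
are coplanar, so Lemma~\ref{le:joints} bounds their incidences by $2m+16nD$.
This proves the theorem for $d=4$.

\paragraph{Reduction to four dimensions.}
If $d>4$, apply a generic linear map to $\cplx^4$. It keeps the points distinct
and the lines distinct, and it preserves the dimension and degree of each
component of $V$. So the image of $V$ has degree at most $D$ and has no
hyperplane or 3-quadric component. Each of the finitely many subsets of $L$
whose affine span has dimension at least $3$ keeps this property, so no 2-flat
contains more than $s$ of the image lines. No incidence is lost, and the case
$d=4$ applies. \qed

\section{Proof of Theorem~\ref{th:two}}\label{sec:two}

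This section uses two further published results, both of which are also used
in~\cite{SS}. One is Theorem~\ref{th:gk}. The other is the following
consequence of the Cayley--Salmon--Monge theorem (see~\cite{Kollar}): an
irreducible surface of degree $e$ in $\cplx^3$ that contains finitely many lines
contains at most $11e^2$ of them.

Call a line on an irreducible surface $W$ \emph{rigid} if it is an isolated
point of the variety of lines of $W$, and \emph{movable} otherwise. An
\emph{apex} of $W$ is a point that lies on infinitely many lines of $W$.

\begin{lemma}\label{le:ruled}
Let $W=Z(f)\subset\cplx^3$, where $f$ is irreducible of degree $e\ge2$.

\noindent (a) $W$ has at most $11e^2$ rigid lines.

\noindent (b) $W$ has at most one apex.

\noindent (c) If $p\in W$ is not an apex and $f$ vanishes to order $\nu$ at $p$,
then at most $2\nu$ movable lines pass through $p$.
\end{lemma}

\begin{proof}
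(a) A quadric has no rigid lines, so we may assume that $e\ge3$ and that $W$
contains infinitely many lines. Pass to projective space, and take an
irreducible projective curve $\Sigma$ of lines of $W$. Their union is closed and
two-dimensional, so it is $W$. A rigid line $\ell$ is not in $\Sigma$, and each
of its points lies on a member of $\Sigma$. So $\ell$ meets infinitely many
members, and hence all of them. The resulting map $\Sigma\to\ell$ is onto, so
its fibers are finite. As there are finitely many rigid lines, some three
members of $\Sigma$ meet every rigid line in three distinct points. A quadric
through these three members contains all the rigid lines, so there are at most
$2e$ of them.

(b) Let $F$ be the leading form of $f$. If $p$ is an apex, then $f(p+v)$ and
$F(v)$ vanish together on infinitely many lines, so $f(p+v)=F(v)$ by B\'ezout's
theorem. A second apex would make $F$ invariant under a nonzero translation.
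Then $F$ would be a form in two linear coordinates, and $f$ would be reducible.

(c) Since $W$ is not a plane, all its points outside some curve $\Gamma$ are
non-singular and have a nonzero second fundamental form. Each of them lies on at
most two lines of $W$. Choose coordinates in which $p=0$ and $f(0,0,z)$ has a
root of order $\nu$ at $0$, and choose $\varepsilon>0$ so that it has no other
root with $|z|\le\varepsilon$. By Rouch\'e's theorem, a vertical line close to
the $z$-axis meets $W$ in at most $\nu$ points with $|z|<\varepsilon$.

Let $\ell_1,\dots,\ell_r$ be the movable lines through $p$. Each lies on a
nonconstant holomorphic arc of lines
$\ell_i(t)=\{a_i(t)+uv_i(t):u\in\cplx\}\subset W$, with $\ell_i(0)=\ell_i$ and
$a_i(0)=0$. Shrink the arcs so that no line belongs to two of them and
$p\notin\ell_i(t)$ for $t\ne0$; this is possible because $p$ is not an apex. The
first two coordinates of $a_i(t)+uv_i(t)$ then define a holomorphic map of
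$(t,u)$ to $\cplx^2$ with an isolated zero at the origin. Such a map sends
neighborhoods of the origin onto neighborhoods of the origin. So every vertical
line close to the $z$-axis meets a line from each of the $r$ arcs, at a point
with $|z|<\varepsilon$. Taking a vertical line that misses $\Gamma$, we get
$r\le2\nu$.
\end{proof}

\paragraph{Counting by multiplicities.}
Suppose first that $V=Z(h)\subset\cplx^3$, where $h$ is square-free, has degree
at most $D$, and has no linear factor. Let $L_0$ consist of the lines of $L$
that are rigid in some component, or on which $\nabla h$ vanishes identically.
There are at most $D^2$ lines of the second kind, since $h$ is coprime to a
generic directional derivative of $h$. So $|L_0|\le12D^2$. Every line of
$L_1=L\setminus L_0$ lies in exactly one component, and is movable there.

Discard the at most $n$ incidences between a line of $L_1$ and the apex of its
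own component, and let $r(p)$ count the remaining incidences of $p$ with $L_1$.
Let $\nu(p)$ be the order of vanishing of $h$ at $p$. Summing
Lemma~\ref{le:ruled}(c) over the components gives $r(p)\le2\nu(p)$. On a line
$\ell\in L_1$, some partial derivative of $h$ is not identically zero, and it
vanishes to order at least $\nu(p)-1$ at each $p$. Hence
$\sum_{p\in P\cap\ell}(\nu(p)-1)\le D$, and
$$
\sum_{p\in P}\bigl(r(p)-1\bigr)^2
= m+\sum_{p\in P}r(p)\bigl(r(p)-2\bigr)
\le m+2\sum_{p\in P}r(p)\bigl(\nu(p)-1\bigr)\le m+2nD .
$$
By the Cauchy--Schwarz inequality, $I(P,L_1)\le(2mnD)^{1/2}+2m+n$.

\paragraph{The remaining lines.}
In the complex case, Proposition~\ref{pr:surf} gives
$$
I(P,L_0)=O\left(m^{2/3}D^{2/3}s^{1/3}+D^3+m\right).
$$
In the real case, $|L_0|^{3/4}\le n^{1/2}|L_0|^{1/4}=O(n^{1/2}D^{1/2})$, so
Theorem~\ref{th:gk} gives
$$
I(P,L_0)=O\left(m^{1/2}n^{1/2}D^{1/2}+m^{2/3}D^{2/3}s^{1/3}+m+n\right).
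$$

\paragraph{Reduction to three dimensions.}
In general, apply a generic linear map to $\cplx^3$, with real coefficients in
the real case. As in Section~\ref{sec:three}, it preserves the assumptions. Let
$Z(h)$ be the union of the two-dimensional components of the image of $V$, and
argue as above. The other components contain at most $D$ lines, which we add to
$L_0$. Proposition~\ref{pr:surf} still applies, because the whole image lies on
a surface of degree at most $D$. \qed

\section{Discussion}\label{sec:dis}

\noindent{\bf (1)}
No term can be dropped from Theorem~\ref{th:three}. For $D\ge3$, let
$V\subset\reals^4$ be given by $x_4=(x_1-1)\cdots(x_1-D)$. It is irreducible and
is a union of parallel planes. A single line in $V$ gives $m$ incidences.
Extremal configurations for (\ref{eq:st}) in $n/s$ of the planes, each with $s$
lines and $ms/n$ points, give $\Omega(m^{2/3}n^{1/3}s^{1/3})$ incidences when
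$s^{1/2}\le ms/n\le s^2$. Finally, take the integer points of
$[1,D]\times[1,2DN]^2\times\{0\}$ and the lines $(t,at+b,a't+b',0)$, for
integers $1\le a,a'\le N$ and $1\le b,b'\le DN$. Here we can take $s=DN^2$.
There are $nD=D^3N^4$ incidences, while the other two terms are
$O(D^3N^{10/3})$.

\medskip\noindent{\bf (2)}
The degree of a real hypersurface is often taken to be the degree of a defining
polynomial. Both theorems hold with this convention too. Let $f$ be an
irreducible complex factor whose real zeros are not Zariski dense in $Z(f)$.
These zeros lie in $Z(f)\cap Z(f')$, where $f'$ is a nonzero partial derivative
if $f$ is proportional to a real polynomial, and is the complex conjugate of $f$
otherwise. To obtain $(*)$ for $q=f$, replace $f$ by $f'$ in the defining
polynomial. In Theorem~\ref{th:two}, such factors carry at most $D^2$ real lines
in all, and these can be added to $L_0$.

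\medskip\noindent{\bf (3)}
Lemmas~\ref{le:smooth} and~\ref{le:rank} hold in every dimension. For
hypersurfaces in $\cplx^5$ there are two intermediate ranks, and three lines
through a nondegenerate point can be coplanar. We leave open what should replace
Lemmas~\ref{le:joints} and~\ref{le:seven} there.

\end{document}
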